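\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{qn}[theorem]{Question}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Packing bipartite graphs in regular graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Letzter, Methuku and Sudakov proved that, for every bipartite graph $F$ and every $0<c<1$, all but a bounded number of vertices of an $n$-vertex regular graph of degree at least $cn$ can be covered by vertex-disjoint copies of $F$. Their proof uses the regularity lemma, the blow-up lemma and the Hamiltonicity of robust expanders. We give a short proof which uses none of these. Apart from the inequalities of Markov and Chebyshev, it needs only the theorems of Hall, K\H{o}nig and K\H{o}v\'ari--S\'os--Tur\'an. It also shows that for large $n$ only $O(|V(F)|/c^9)$ vertices need be left uncovered.
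\end{abstract}

\section{Introduction}

A family of vertex-disjoint copies of a graph $F$ inside a graph $G$ is called an \emph{$F$-packing}, and it is \emph{perfect} if no vertex of $G$ is left uncovered. Most classical conditions for a perfect packing concern the minimum degree. Hajnal and Szemer\'edi~\cite{HS} found the threshold when $F$ is a clique, and K\"uhn and Osthus~\cite{KO09} found it for every $F$ up to an additive constant. Unbalanced complete bipartite graphs show that a small linear minimum degree does not force even a nearly perfect matching.

\subsection{$F$-packings in dense regular graphs}

This obstruction disappears if $G$ is regular. Let $F$ be bipartite. K\"uhn and Osthus~\cite{KO05} showed that an $n$-vertex regular graph of linear degree has an $F$-packing missing only $o(n)$ vertices. They improved $o(n)$ to $O(1)$ when the two vertex classes of $F$ differ in size, and asked whether this is possible for all bipartite $F$. The question was answered twenty years later.

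\begin{theorem}[Letzter, Methuku and Sudakov~\cite{LMS}]\label{thm:main}
Let $F$ be a bipartite graph and let $0<c<1$. There is $C=C(F,c)$ such that, whenever $G$ is a $d$-regular graph on $n$ vertices with $d\ge cn$, some $F$-packing in $G$ leaves at most $C$ vertices uncovered.
\end{theorem}

The proof in~\cite{LMS} starts from a decomposition of $G$ into expanders, due to Gruslys and Letzter~\cite{GL} and originating in work of K\"uhn, Lo, Osthus and Staden~\cite{KLOS}. The nearly bipartite expanders are balanced by a procedure which moves vertices while maintaining an auxiliary graph, followed by the removal of a small packing. Each expander is then packed using the regularity lemma, the blow-up lemma, three corrective packings, and two applications of the theorem of K\"uhn, Osthus and Treglown~\cite{KOT} on Hamilton cycles in robust expanders. Csaba~\cite{Csaba} has since removed the regularity lemma from the two results of~\cite{KO05} mentioned above, but for balanced $F$ his theorem does not give a bounded leftover. We know of no other proof of Theorem~\ref{thm:main}.

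Here we give an elementary proof, of the following slightly more precise statement.

\begin{theorem}\label{thm:Ktt}
For every integer $t\ge1$ and every $0<c<1$ there is $n_0$ such that the following holds. If $G$ is a $d$-regular graph on $n\ge n_0$ vertices with $d\ge cn$, then some $K_{t,t}$-packing in $G$ leaves $O(t/c^9)$ vertices uncovered.
\end{theorem}

The implied constant is absolute. The bound obtained in~\cite{LMS} for large $n$ is at least exponential in $t$.

Several ingredients come from earlier work. From~\cite{LMS} we take the reduction to $K_{t,t}$, the overall plan of partitioning, balancing and packing, and the idea of correcting the imbalance with one copy of $K_{t,t}$, of a particular shape, for every $d$ edges that do not respect the partition. Our partition is a variant of those in~\cite{GL,KLOS}, and is also found by splitting along sparse cuts. The way a single extra vertex is inserted into a bipartite pair is as in~\cite{KO05}. Random conversion of an edge decomposition into vertex-disjoint pieces appears in~\cite{Csaba}, where the pieces are regular pairs. Small complete blow-ups have been used in place of regular pairs in~\cite{ILMPS,LS}. No result of these papers is assumed here.

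The savings come from three places. First, we pair up the parts of the partition by an involution, so that bipartite and non-bipartite expanders are treated together. Second, the balancing is done by one random choice of stars. Third, and most importantly, we observe that inside the expanders \emph{every} nearly perfect packing by large complete bipartite graphs can absorb a balanced leftover, by Hall's theorem.

\subsection{Organisation of the paper}

Section~\ref{sec:sketch} outlines the argument. Section~\ref{sec:tools} states the classical results that we use and constructs the partition. The partition is balanced in Section~\ref{sec:balancing}, and the two packing lemmas are proved in Section~\ref{sec:packing}. Theorems~\ref{thm:Ktt} and~\ref{thm:main} are deduced in Section~\ref{sec:proof}.

\subsection{Notation}

From now on $t\ge1$ is an integer, $0<c<1$, and $G$ is a $d$-regular graph on $n$ vertices with $d\ge cn$. We put
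\[
\delta:=c/3 .
\]
For $A,B\subseteq V(G)$, which may overlap, $e(A,B)$ is the number of \emph{ordered} pairs $(x,y)\in A\times B$ with $xy\in E(G)$. The indicator function of $A$ is $\one_A$, and $V(\cK)$ is the set of vertices covered by a packing $\cK$. We write $a\ll b_1,\dots,b_s$ to mean that $a$ is positive and sufficiently small in terms of $b_1,\dots,b_s$. In the rest of the paper, the constants in $O(\cdot)$ are absolute.

\section{Sketch of the proof of Theorem~\ref{thm:Ktt}}\label{sec:sketch}

We split $V(G)$ into at most $2/c$ parts $Z_i$ and give each part a partner $Z_{i'}$, possibly itself, so that almost every edge joins a part to its partner. The other edges are called stray. The partition is chosen so that it cannot be refined, and this makes the graph between $Z_i$ and $Z_{i'}$ an expander.

\subsection{Balancing with random stars}

A copy of $K_{t,t}$ without stray edges takes equally many vertices from $Z_i$ and $Z_{i'}$. Any difference between $|Z_i|$ and $|Z_{i'}|$ must therefore be corrected using stray edges. Since $G$ is regular, weight $1/d$ on each stray edge corrects it exactly. A star of stray edges whose leaves lie in one part extends to a copy of $K_{t,t}$ with the same effect as a single one of its edges. So we need disjoint stars, one for every $d$ stray edges between any two given parts. As stray edges are few, they can be oriented so that all in-degrees are small. Each vertex then picks an outgoing star at random, or none. Conflicts are rare, and a slight oversampling pays for them.

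\subsection{Absorbing into complete bipartite blocks}

We next cover almost all remaining vertices by disjoint copies of $K_{T,T}$, called blocks, where $T$ is a large constant. A vertex with about $2t^2$ neighbours in one side of a block can replace any vertex of the other side, and the block will still have a perfect $K_{t,t}$-packing. We let every side give up one vertex, and redistribute these vertices together with the uncovered ones. This is a bipartite matching problem, and a failure of Hall's condition would contradict expansion.

\section{Tools and the partition lemma}\label{sec:tools}

\subsection{Classical results}

We use the following three theorems; see~\cite{Diestel} for the first two and~\cite{KST} for the third.
\begin{itemize}
\item \emph{Hall's theorem.} If a bipartite graph with $N$ vertices in each class has no perfect matching, then there are two sets, one in each class, of total size more than $N$ and with no edge between them.
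\item \emph{K\H{o}nig's theorem.} The edges of a bipartite graph of maximum degree at most $\lambda\in\mathbb N$ can be partitioned into $\lambda$ matchings.
\item \emph{The K\H{o}v\'ari--S\'os--Tur\'an theorem.} For fixed $s$, a $K_{s,s}$-free graph on at most $n$ vertices has $o(n^2)$ edges.
\end{itemize}

\subsection{Partitioning into expanders}

A \emph{paired partition} of $G$ is a partition $(Z_i)_{i\in I}$ of $V(G)$, with empty parts allowed, together with an involution $i\mapsto i'$ of $I$, with fixed points allowed. An edge with ends in $Z_i$ and $Z_j$ is \emph{aligned} if $j=i'$, and \emph{stray} otherwise. A paired partition is \emph{clean} if it has at most $2/c$ parts, none of them empty, and for each $i$ every vertex of $Z_i$ has at least $\delta d$ neighbours in $Z_{i'}$. In that case every part has at least $\delta d$ vertices.

\begin{lemma}\label{lem:partition}
Let $\eta\ll c$. There is a finite set $\Lambda\subseteq(0,\eta]$, depending only on $c$ and $\eta$, such that for some $\kappa\in\Lambda$ the graph $G$ has a clean paired partition $(Z_i)_{i\in I}$ with the following properties.
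\begin{enumerate}[label=\rm(P\arabic*)]
\item\label{P1} At most $\kappa^3n^2$ edges are stray.
\item\label{P2} If $i\in I$ and the non-empty sets $A\subseteq Z_i$ and $B\subseteq Z_{i'}$ satisfy $|A|+|B|\ge|Z_{i'}|-\kappa n$, then $e(A,B)>\kappa|A||B|$.
\end{enumerate}
\end{lemma}

We first show how to make a paired partition clean.

\begin{claim}\label{claim:clean}
Suppose that a paired partition of $G$ has at most $m$ stray edges, where $m\le d^2/24$, and that $s$ of its parts have more than $4m/d$ vertices. Then $G$ has a clean paired partition with at least $s$ parts and at most $5m$ stray edges.
\end{claim}

\begin{proof}
Let $X$ be the set of vertices that meet at least $d/2$ stray edges, so $|X|\le4m/d\le d/6$. Let $J:=\{i:Z_i\not\subseteq X\}$, so $|J|\ge s$. If $i\in J$, then a vertex of $Z_i-X$ has more than $d/2$ neighbours in $Z_{i'}$, whence $|Z_{i'}|>d/2$ and $i'\in J$. Thus $J$ is closed under the involution, and $|J|\le 2n/d\le2/c$.

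Each $v\in X$ has at least $5d/6$ neighbours outside $X$. It therefore has at least $5cd/12\ge\delta d$ neighbours in $Z_j-X$ for some $j\in J$, and we move it to $Z_{j'}$. Then we discard the parts not indexed by $J$, which are now empty. Each vertex of $Z_i-X$ still has at least $d/2-|X|\ge\delta d$ neighbours in $Z_{i'}$, so the new partition is clean. Only edges meeting $X$ can have become stray, and there are at most $d|X|\le4m$ of them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Let $R:=\lfloor2/c\rfloor$, let $\kappa_R:=\eta$, and let $\kappa_r:=\kappa_{r+1}^3/25$ for $1\le r<R$. Put $\Lambda:=\{\kappa_1,\dots,\kappa_R\}$. Let $r\le R$ be largest such that $G$ has a clean paired partition with $r$ parts and at most $\kappa_r^3n^2$ stray edges. The partition with one part shows that $r$ exists. Fix such a partition and put $\kappa:=\kappa_r$. Then \ref{P1} holds.

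Suppose that $A\subseteq Z_i$ and $B\subseteq Z_{i'}$ violate \ref{P2}, and write $\bar A:=Z_i-A$ and $\bar B:=Z_{i'}-B$. Some vertex of $B$ has at most $\kappa n$ neighbours in $A$, so $|\bar A|\ge\delta d-\kappa n$. In the same way $|\bar B|\ge\delta d-\kappa n$. Since $|A|\ge|\bar B|-\kappa n$, both $A$ and $\bar A$ have at least $\delta d/2$ vertices. By regularity and \ref{P1},
\begin{align*}
e(\bar A,\bar B)&=e(Z_i,Z_{i'})-e(A,Z_{i'})-e(Z_i,B)+e(A,B)\\
&\le d\big(|Z_{i'}|-|A|-|B|\big)+4\kappa^3n^2+\kappa n^2\le3\kappa n^2 .
\end{align*}

Refine the partition by placing each $v\in Z_j$ in a part with index $(j,\one_A(v),\one_{\bar B}(v))$, and set $(j,a,b)':=(j',b,a)$. An aligned edge becomes stray only if its ends can be named $x,y$ so that $\one_A(x)\ne\one_{\bar B}(y)$. For an aligned edge we have $x\in Z_i$ if and only if $y\in Z_{i'}$, so this means that $(x,y)$ lies in $A\times B$ or in $\bar A\times\bar B$. Hence the refinement has at most $\kappa^3n^2+\kappa n^2+3\kappa n^2\le m:=5\kappa n^2$ stray edges. Note that $m\le d^2/24$, as $\kappa\le\eta\ll c$.

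Each of the $r+1$ disjoint sets $A$, $\bar A$ and $Z_j$ ($j\ne i$) is a union of at most four new parts, and so contains a new part of size at least $\delta d/8>4m/d$. Claim~\ref{claim:clean} gives a clean paired partition with $s$ parts, where $r<s\le R$, and at most $25\kappa_rn^2=\kappa_{r+1}^3n^2\le\kappa_s^3n^2$ stray edges. This contradicts the choice of $r$.
\end{proof}

\section{Balancing the partition}\label{sec:balancing}

The aim of this section is to remove a small packing so that each part has nearly the same size as its partner.

\begin{lemma}\label{lem:balancing}
There is $C_1=C_1(t,c)=O(t/c^8)$ such that the following holds whenever $1/n,\kappa\ll c,1/t$. If $(Z_i)_{i\in I}$ is a clean paired partition of $G$ satisfying \ref{P1}, then $G$ has a $K_{t,t}$-packing $\cK$ with at most $\kappa^3n^2/d$ members such that
\[
\big|\,|Z_i-V(\cK)|-|Z_{i'}-V(\cK)|\,\big|\le C_1\qquad\text{for every }i\in I.
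\]
\end{lemma}

\subsection{Finding disjoint stars in a sparse graph}

\begin{lemma}\label{lem:stars}
Let $k,\ell$ be positive integers. There are $\eps>0$ and $C_0\ge1$, depending only on $k,\ell,c$, with $C_0=O(\ell/c^3+k/c^4+k^2/c)$, such that the following holds. Let $H$ be an $n$-vertex graph with at most $\eps n^2$ edges and maximum degree at most $(1-\delta)d$, which is the edge-disjoint union of $H_1,\dots,H_k$. Then there is a family of vertex-disjoint stars, each with $\ell$ leaves and contained in some $H_j$, such that for every $j$ at least $e(H_j)/d-C_0$ of them lie in $H_j$.
\end{lemma}

\begin{proof}
Put
\[
\theta:=\frac{\delta}{16k},\qquad L:=\left\lceil\frac{2\ell+4/\theta}{\delta^2}\right\rceil,\qquad C_0:=\frac Lc+\frac{4k^2}{\delta},
\]
and choose $\eps$ so that $2L^2\sqrt{2\eps}/c\le\theta$.

A graph of minimum degree $D$ has at least $D^2/2$ edges, so every non-empty subgraph of $H$ has a vertex of degree at most $\sqrt{2\eps}\,n$. Repeatedly take such a vertex, direct its remaining edges towards it, and delete it. This orients $H$ with all in-degrees at most $\sqrt{2\eps}\,n$. For each vertex $v$ and each $j$, split the edges of $H_j$ leaving $v$ into stars with $L$ edges, discarding fewer than $L$ edges. Call these stars \emph{candidates}.

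Let $p:=(1+\delta)L/d$. Each vertex is the centre of at most $(1-\delta)d/L=(1-\delta^2)/p$ candidates. Independently for each vertex, make at most one of the candidates centred there \emph{active}, each with probability $p$. Call a vertex \emph{idle} if it is not the centre of an active candidate. Vertices are idle independently, each with probability at least $\delta^2$.

An active candidate is \emph{bad} if fewer than $\ell$ of its leaves are idle, or if it shares a leaf with another active candidate. Condition on a given candidate being active; this affects only the choice made at its centre. Its number of idle leaves has mean $\nu\ge\delta^2L\ge2\ell+4/\theta$ and variance at most $\nu$. By Chebyshev's inequality, this number is less than $\ell$ with probability at most $4/\nu\le\theta$. By the bound on in-degrees, it shares a leaf with another active candidate with probability at most $L\cdot\sqrt{2\eps}\,n\cdot p\le\theta$. So it is bad with conditional probability at most $2\theta$.

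Let $a_j$ and $b_j$ be the numbers of active and of bad candidates in $H_j$. Then
\[
\mu_j:=\E a_j\ge p\cdot\frac{e(H_j)-Ln}{L}\ge(1+\delta)\left(\frac{e(H_j)}d-\frac Lc\right).
\]
The variable $a_j$ is a sum of independent indicators, one for each vertex, so its variance is at most $\mu_j$. Hence $\E\big(|a_j-\mu_j|+b_j\big)\le\sqrt{\mu_j}+2\theta\mu_j$. By Markov's inequality and a union bound, there is an outcome in which, for every $j$,
\[
a_j-b_j\ge\mu_j-2k\big(\sqrt{\mu_j}+2\theta\mu_j\big)
\ge\Big(1-\frac\delta2\Big)\mu_j-\frac{4k^2}{\delta}
\ge\frac{e(H_j)}d-C_0 .
\]
Here we used $2k\sqrt{\mu_j}\le\delta\mu_j/4+4k^2/\delta$ and $1-\delta/2\ge1/(1+\delta)$. From each active candidate that is not bad, keep the centre and $\ell$ idle leaves. The resulting stars are vertex-disjoint.
\end{proof}

\subsection{Extending the stars to copies of $K_{t,t}$}

\begin{proof}[Proof of Lemma~\ref{lem:balancing}]
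Let $H$ be the spanning subgraph of $G$ formed by the stray edges. As the partition is clean, $H$ has maximum degree at most $(1-\delta)d$. For each unordered pair $ab$ of indices, with $a=b$ allowed, let $H_{ab}$ consist of the stray edges with one end in $Z_a$ and the other in $Z_b$. Apply Lemma~\ref{lem:stars} to these graphs with $k:=\lfloor4/c^2\rfloor$ (adding empty graphs if needed) and $\ell:=\lceil4t/(\delta c)\rceil$, so that $C_0=O(t/c^6)$. After discarding surplus stars, the number $s_{ab}$ of stars in $H_{ab}$ satisfies
\begin{equation}\label{eq:stars}
0\le e(H_{ab})/d-s_{ab}\le C_0 .
\end{equation}
In particular, there are at most $\kappa^3n^2/d$ stars in total.

We add $t-1$ new vertices to each star in turn. At any time the stars and the added vertices occupy at most $(\ell+t)\kappa^3n^2/d\le\delta d/2$ vertices. Consider a star with centre in $Z_a$ and leaves in $Z_b$. Its leaves send at least $\ell\delta d/2\ge2tn$ edges to unoccupied vertices of $Z_{b'}$, so at least $tn/\ell$ of those vertices are adjacent to $t$ or more leaves. Since $n$ is large, some $t-1$ of them are adjacent to the same $t$ leaves. These $t-1$ vertices, these $t$ leaves and the centre span a copy of $K_{t,t}$. Let $\cK$ be the packing formed by all these copies.

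Fix $i\in I$ and let $f:=\one_{Z_i}-\one_{Z_{i'}}$. On each part $Z_a$ this function has a constant value $f_a\in\{-1,0,1\}$, and $f_{a'}=-f_a$. Thus $f(x)+f(y)=0$ for every aligned edge $xy$, and the regularity of $G$ gives
\[
\sum_{v\in V(G)}f(v)=\frac1d\sum_{xy\in E(G)}\big(f(x)+f(y)\big)=\sum_{ab}(f_a+f_b)\,\frac{e(H_{ab})}d .
\]
The sum of $f$ over the copy of $K_{t,t}$ described above is $f_a+tf_b+(t-1)f_{b'}=f_a+f_b$, so the sum of $f$ over $V(\cK)$ is $\sum_{ab}(f_a+f_b)s_{ab}$. By \eqref{eq:stars}, the sum of $f$ over $V(G)-V(\cK)$ has absolute value at most $C_1:=2kC_0=O(t/c^8)$, as required.
\end{proof}

\section{Packing complete bipartite graphs in expanders}\label{sec:packing}

This section has two lemmas. The first covers almost all vertices by large complete bipartite graphs, and the second shows that any such packing absorbs a balanced leftover.

\subsection{Covering almost all vertices with blocks}

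The next lemma is a form of the approximate packing theorem of K\"uhn and Osthus~\cite{KO05}. We give a direct proof.

\begin{lemma}\label{lem:blocks}
Let $T$ be a positive integer, let $\eps>0$ and let $1/n\ll\eps,c,1/T$. Every subgraph $H$ of $G$ has a $K_{T,T}$-packing covering at least $2e(H)/d-\eps n$ vertices.
\end{lemma}

\begin{proof}
Let $\lambda:=\lceil(4T/\eps)^2\rceil$ and $s:=\lambda T$. Take a maximal family of \emph{edge}-disjoint copies of $K_{s,s}$ in $H$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem it has $(e(H)-o(n^2))/s^2$ members, and each vertex lies in at most $d/s$ of them. Select each member independently with probability $\lambda s/d$. Let $N$ be the number of selected copies, let $N_v$ be the number that contain $v$, and put $D:=\sum_v\max\{N_v-\lambda,0\}$.

We have $\E N=e(H)/(dT)-o(n)$. Each $N_v$ has mean and variance at most $\lambda$, so $\E D\le\sum_v\E|N_v-\E N_v|\le\sqrt\lambda\,n$. Since $1/\sqrt\lambda\le\eps/(4T)$, we can fix an outcome with
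\[
N-\frac D\lambda\ge\frac{e(H)}{dT}-\frac{\eps n}{2T}.
\]

Split both vertex classes of every selected copy into $T$ \emph{cells} of size $\lambda$, regarding cells of different copies as distinct. Form the bipartite graph that joins each of the $2TN$ cells to the $\lambda$ vertices in it. A vertex $v$ has degree $N_v$ in this graph, so deleting $D$ edges brings the maximum degree down to at most $\lambda$. By K\H{o}nig's theorem there is a matching of size at least $(2TN\lambda-D)/\lambda$, which therefore misses at most $D/\lambda$ cells. So at least $N-D/\lambda$ selected copies have all their $2T$ cells matched. For each of them the $2T$ matched vertices span a copy of $K_{T,T}$. These copies are vertex-disjoint and cover at least $2e(H)/d-\eps n$ vertices.
\end{proof}

\subsection{Absorbing the remaining vertices}

Put $q:=2t(t+1)+1$.

\begin{lemma}\label{lem:absorb}
Let $\kappa\ll c$, let $T\ge q/\kappa$ be a multiple of $t$, and let $(Z_i)_{i\in I}$ be a clean paired partition of $G$ satisfying \ref{P2}. Let $\cB$ be a $K_{T,T}$-packing that uses only aligned edges and leaves at most $\kappa n/(2T)$ vertices of $G$ uncovered. For $i\in I$ let $U_i\subseteq Z_i-V(\cB)$, and suppose that for every $i$ we have $|U_i|=|U_{i'}|$ and $2t$ divides $|U_i|$. Then $G$ has a $K_{t,t}$-packing covering exactly $V(\cB)\cup\bigcup_{i\in I}U_i$.
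\end{lemma}

\begin{proof}
Call the members of $\cB$ \emph{blocks} and their vertex classes \emph{sides}. For a side $S$, let $S^*$ be the other side of its block. Since blocks use only aligned edges, each side $S$ lies in a single part $Z_i$, and then $S^*\subseteq Z_{i'}$. Let $\cS_i$ be the set of sides in $Z_i$. Then $T|\cS_i|=|Z_{i'}\cap V(\cB)|$, and so
\begin{equation}\label{eq:sides}
T\big(|\cS_i|-|U_i|\big)\ge|Z_{i'}|-\frac{\kappa n}{2T}-\frac{\kappa n}2\ge|Z_{i'}|-\kappa n>0 .
\end{equation}
We can therefore \emph{mark} some blocks so that, for every $i$, exactly $|U_i|/t$ sides in $\cS_i$ belong to marked blocks. (Mark $|U_i|/t$ blocks between $Z_i$ and $Z_{i'}$ for each pair with $i\ne i'$, and $|U_i|/(2t)$ blocks inside $Z_i$ if $i=i'$.) Give $t+1$ \emph{slots} to each side of a marked block, and one slot to every other side. Say that a vertex \emph{fits} a side $S$ if it has at least $q$ neighbours in $S^*$.

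Fix $i\in I$. The \emph{donors} are the sides in $\cS_i$ and the singletons $\{u\}$ with $u\in U_i$. There are $N:=|\cS_i|+|U_i|$ donors, and the sides in $\cS_i$ have $N$ slots in total. Join a donor to a slot of $S\in\cS_i$ if some vertex of the donor fits $S$. We claim that this bipartite graph has a perfect matching.

If not, Hall's theorem gives a set $\cD$ of donors and a set $\cR$ of slots, with no edge between them, such that $|\cD|+|\cR|>N$. Both are non-empty. Let $A\subseteq Z_i$ be the union of the donors in $\cD$, and let $B\subseteq Z_{i'}$ be the union of the sets $S^*$ over all sides $S$ with a slot in $\cR$. At least $|\cD|-|U_i|$ members of $\cD$ are sides, and at least $|\cR|-|U_i|$ sides have a slot in $\cR$. By \eqref{eq:sides},
\[
|A|+|B|\ge T\big(N-2|U_i|\big)\ge|Z_{i'}|-\kappa n .
\]
However, each vertex of $A$ has fewer than $q\le\kappa T$ neighbours in each of the sides making up $B$, so $e(A,B)\le\kappa|A||B|$. This contradicts \ref{P2} and proves the claim.

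Take such a perfect matching for every $i$. Whenever a donor is matched to a slot of $S$, choose a vertex of the donor that fits $S$ and call it a \emph{guest} of $S$. The guests are all the vertices of $\bigcup_iU_i$ and exactly one vertex from each side. Call the other $T-1$ vertices of a side its \emph{hosts}. It remains to find, for each block, a $K_{t,t}$-packing covering exactly the hosts and guests of its two sides.

The two sides of a block have the same number $g\in\{1,t+1\}$ of guests. We cover these $2g$ guests one at a time. A guest of $S$ forms a copy of $K_{t,t}$ with $t$ of its neighbours among the unused hosts of $S^*$ and any $t-1$ unused hosts of $S$. Such hosts exist: the guest is adjacent to at least $q-1=t(2t+2)$ hosts of $S^*$, the side $S$ has at least $q-1$ hosts, and the earlier copies use at most $t(2t+1)$ hosts of either side. At the end each side has $T-1-g(2t-1)$ unused hosts, a multiple of $t$ because $g\equiv1\pmod t$. The unused hosts of the two sides are completely joined to each other, so they split into copies of $K_{t,t}$.
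\end{proof}

\section{$F$-packings with a bounded leftover}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:Ktt}]
Choose $\eta\ll c,1/t$, and let $\kappa$ and $(Z_i)_{i\in I}$ be given by Lemma~\ref{lem:partition}. Since $\kappa$ lies in a finite set that depends only on $c$ and $t$, we may choose $n_0$ so that $1/n\ll\kappa\ll c,1/t$. Let $\cK$ be the packing given by Lemma~\ref{lem:balancing}, and let $H$ be the graph on $V(G)-V(\cK)$ formed by the aligned edges. Then
\[
e(H)\ge dn/2-\kappa^3n^2-d\,|V(\cK)|\ge dn/2-(2t+1)\kappa^3n^2 .
\]
Let $T:=t\lceil q/\kappa\rceil\le2tq/\kappa$. Lemma~\ref{lem:blocks}, with $\eps=\kappa^3$, gives a $K_{T,T}$-packing $\cB$ in $H$ such that
\[
n-|V(\cB)|\le\frac{(4t+2)\kappa^3n}{c}+\kappa^3n\le\frac{\kappa^2n}{4tq}\le\frac{\kappa n}{2T}.
\]

Let $W_i:=Z_i-V(\cK)-V(\cB)$. The packing $\cB$ covers equally many vertices of $Z_i$ and $Z_{i'}$, so $|W_i|$ and $|W_{i'}|$ differ by at most $C_1$. Discarding at most $C_1+2t$ vertices from each $W_i$, we obtain sets $U_i$ such that $|U_i|=|U_{i'}|$ and $2t$ divides $|U_i|$. By Lemma~\ref{lem:absorb}, some $K_{t,t}$-packing covers exactly $V(\cB)\cup\bigcup_iU_i$. Its union with $\cK$ misses only the discarded vertices, of which there are at most $(2/c)(C_1+2t)=O(t/c^9)$.
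\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t:=|V(F)|$. The graph $K_{t,t}$ is spanned by two disjoint copies of $F$, the second placed with its vertex classes exchanged. So every $K_{t,t}$-packing yields an $F$-packing with the same vertex set. Take $C$ to be the larger of $n_0$ and the bound in Theorem~\ref{thm:Ktt}; when $n<n_0$ the empty packing suffices.
\end{proof}

\section{Concluding remarks}

The dependence on $t$ in Theorem~\ref{thm:Ktt} has the right order. As in~\cite{KO05,LMS}, take $r$ disjoint cliques of the same large order, congruent to $-1$ modulo $2t$, where $r<1/c$. Every $K_{t,t}$-packing in this graph misses at least $(2t-1)r$ vertices. We made no attempt to optimise the power of $c$.

\begin{qn}
Does Theorem~\ref{thm:Ktt} hold with $O(t/c)$ in place of $O(t/c^9)$?
\end{qn}

The paper~\cite{LMS} also contains a second, separate theorem, on perfect packings of subdivisions. That result allows no leftover at all, and the argument given here does not address it.

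\end{document}
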